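\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\trace}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vphi}{\bm{\varphi}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Om}{\overline{\Omega}}

\title{A short existence proof for dissipative solutions\\ of quantum fluid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
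We give a short proof of the theorem of Basari\'c and Tang that the quantum Navier--Stokes system with constant viscosity coefficients and the quantum Euler system have global dissipative solutions for all finite energy data. We minimize the energy with finitely many penalized moments and advance these moments by explicit Euler steps. No auxiliary differential equation has to be solved, and one passage to the limit settles both systems. The argument covers every adiabatic exponent $\gamma>1$ and initial densities with vacuum. As in the original proof, the density obtained is non-negative; absence of vacuum is not asserted.
\end{abstract}

\section{Introduction}

Superfluids, Bose--Einstein condensates and the electron gas in a small semiconductor device can be described by a density and a velocity, provided that a dispersive force of quantum origin is added to the balance of momentum, see e.g.\ \cite{AntMar,Jun}. This force is of third order and is singular at vacuum, so that large data call for a generalized notion of solution. Basari\'c and Tang \cite{BasTan} proved that \textit{dissipative solutions} exist globally in time. The purpose of this note is to obtain their existence theorems by elementary means.

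\subsection{The system}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $C^2$. The density $\varrho$ and the momentum $\vJ=\varrho\vu$ obey
\begin{align}
\partial_t\varrho+\divv_x\vJ&=0, \label{continuity}\\
\partial_t\vJ+\divv_x\left(\frac{\vJ\otimes\vJ}{\varrho}\right)+\nabla_xp(\varrho)&=\divv_x\mathbb{S}(\nabla_x\vu)+\frac{\hbar}{2}\,\varrho\nabla_x\left(\frac{\Delta_x\sqrt{\varrho}}{\sqrt{\varrho}}\right) \label{momentum}
\end{align}
in $(0,\infty)\times\Omega$, where $\hbar>0$. The pressure and its potential are
\[
p(\varrho)=a\varrho^\gamma,\qquad P(\varrho)=\frac{p(\varrho)}{\gamma-1},\qquad a>0,\quad\gamma>1.
\]
Two cases are of interest.
\begin{itemize}
\item In the \textit{quantum Navier--Stokes} system,
\[
\mathbb{S}(\nabla_x\vu)=\mu\left(\nabla_x\vu+\nabla_x^\top\vu-\frac2d(\divv_x\vu)\mathbb{I}\right)+\eta(\divv_x\vu)\mathbb{I}
\]
with constants $\mu>0$, $\eta\geq0$, and $\nabla_x\varrho\cdot\vn=0$, $\vu=0$ on $\partial\Omega$.
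\item In the \textit{quantum Euler} system, $\mathbb{S}=0$, and $\nabla_x\varrho\cdot\vn=0$, $\vJ\cdot\vn=0$ on $\partial\Omega$.
\end{itemize}
The last term of \eqref{momentum} equals $\frac{\hbar}{4}\nabla_x\Delta_x\varrho-\hbar\divv_x(\nabla_x\sqrt\varrho\otimes\nabla_x\sqrt\varrho)$. The energy density is
\[
e(\varrho,\vJ)=\frac12\frac{|\vJ|^2}{\varrho}+P(\varrho)+\frac\hbar2|\nabla_x\sqrt\varrho|^2 .
\]
Where $\varrho=0$, finiteness of the energy is understood to require $\vJ=0$, and the quotients $|\vJ|^2/\varrho$ and $\vJ\otimes\vJ/\varrho$ are set to zero. We abbreviate
\[
B(\vu,\vphi)=\int_\Omega\mathbb{S}(\nabla_x\vu):\nabla_x\vphi\dd x,\qquad D(\vu)=B(\vu,\vu).
\]
In the viscous case, integration by parts gives, for $\vu\in W^{1,2}_0(\Omega;\R^d)$,
\begin{equation}\label{coercivity}
D(\vu)=\mu\|\nabla_x\vu\|_{L^2}^2+\left(\mu-\frac{2\mu}{d}+\eta\right)\|\divv_x\vu\|_{L^2}^2\geq\mu\|\nabla_x\vu\|_{L^2}^2 .
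\end{equation}

\subsection{State of the art}

For viscosities that degenerate with the density, global weak solutions were constructed by J\"ungel \cite{Jun}, Antonelli and Spirito \cite{AntSpi} and Lacroix-Violet and Vasseur \cite{LacVas}; see J\"ungel and Philipp \cite{JunPhi} for a recent extension. These works depend on an entropy estimate that is not available for constant coefficients. For the quantum Euler system, Antonelli and Marcati \cite{AntMar} obtained irrotational weak solutions from the nonlinear Schr\"odinger equation, while Donatelli, Feireisl and Marcati \cite{DonFeiMar} showed that weak solutions are not unique. Solutions defined through a relative energy inequality were constructed on the torus by Bresch, Gisclon and Lacroix-Violet \cite{BreGisLac} and, for non-Newtonian stresses, by Bresch, Lacave and Szlenk \cite{BreLacSzl}.

We are concerned with solutions carrying a Reynolds stress, in the spirit of \cite{AbbFeiNov,BreFeiHof}. Their existence for $\gamma>d/2$ is the content of Theorems 4.1 and 4.2 in \cite{BasTan}. The proof there solves a parabolic regularization of \eqref{continuity}, couples it with a Galerkin approximation of \eqref{momentum} by a contraction argument, and continues the local solution by means of an energy identity involving $\nabla_x^2\log\varrho$. Three limits follow: in the artificial diffusion, in the Galerkin dimension and, for the Euler system, in the viscosity. The same paper treats weak--strong uniqueness and semiflow selection, which we do not revisit.

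The closest alternative construction is due to Eiter and Lasarzik \cite{EitLas}. It was extended by Eiter, Lasarzik and \'Sliwi\'nski \cite{EitLasSli} to a class of equations containing the Euler--Korteweg system with constant capillarity. Each of its time steps is a saddle-point problem, solvable under a convexity hypothesis on the flux. It produces energy-variational solutions, from which a Reynolds stress is recovered by a further argument \cite{EitLas,EitLasWie}. For constant capillarity and constant viscosity, Eiter et al.\ \cite{EitGie} proved convergence of a finite volume scheme on the two-dimensional torus, conditionally on a uniform life span of the discrete solutions. Vorotnikov \cite{Vor} solved a dual variational problem for the quantum Euler system.

\subsection{Structure of the paper}

Section \ref{Dissipative solutions} recalls the notion of solution, and Section \ref{Existence} contains the theorems and their proof. Our unknown is a vector $y\in\R^n$, which stands for the integrals of $[\varrho,\vJ]$ against $n$ fixed test functions. To $y$ we attach a fluid state by minimizing the energy plus a quadratic penalty on the mismatch of these integrals. The multiplier of this problem is itself a test function. Minimality says that its vector part is the velocity of the state, and that the inviscid flux vanishes when tested with it (Lemma \ref{minimization}). This is exactly the cancellation behind the energy balance. Hence $y$ can be advanced by explicit steps, with an energy estimate that takes one line (Lemma \ref{approximation}). The only tools are the direct method, a change of variables, weak compactness, and the theorems of Sobolev and Rellich. No result of \cite{BasTan} is used.

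The ingredients have antecedents. Closing moment equations by minimization is the method of Levermore \cite{Lev} in kinetic theory, and its penalized form is due to Alldredge, Frank and Hauck \cite{AllFraHau}. The cancellation just mentioned is a structural hypothesis in \cite{EitLas,EitLasSli}. We derive it by deforming the domain, as is done for minimizing movements in \cite{JorKinOtt,GiaSavTos} and for gas dynamics in \cite{CavSedWes}. Estimating an explicit step by reusing the previous minimizer is the device of Blackwell \cite{Bla} and of Krasovskii and Subbotin \cite{KraSub}. The variables $\sqrt\varrho$, $\vJ/\sqrt\varrho$ are those of \cite{AntMar}. The treatment of the defect measures, including their adjustment by a multiple of the identity, is standard, cf.\ \cite{AbbFeiNov,BreFeiHof}. Our contribution is to combine these ideas into an existence proof.

\section{Dissipative solutions}\label{Dissipative solutions}

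We follow Definitions 2.1 and 2.2 of \cite{BasTan}; the notation for spaces is explained in Appendix \ref{Function spaces}. Put
\[
\beta=\frac{2\gamma}{\gamma+1},\qquad q=\max\left\{\frac{2\gamma}{\gamma+1},\ \frac{4\gamma d}{(3d-2)\gamma+d}\right\}.
\]

\begin{definition}[Quantum Navier--Stokes system]\label{def NS}
A pair $[\varrho,\vu]$, with momentum $\vJ=\varrho\vu$ and total energy $E$, is a \textit{dissipative solution} with data $[\varrho(0),\vJ(0),E(0-)]=[\varrho_0,\vJ_0,E_0]$ if it has the following properties.
\begin{itemize}
\item[(i)] \textit{Regularity.} We have $\varrho\geq0$, $E\in\mathfrak{D}([0,\infty))$ and
\begin{gather*}
\varrho\in C_{\rm weak,loc}([0,\infty);L^\gamma(\Omega))\cap L^\infty(0,\infty;W^{1,\beta}(\Omega)),\\
\vJ\in C_{\rm weak,loc}([0,\infty);L^q(\Omega;\R^d)),\qquad\vu\in L^2_{\rm loc}(0,\infty;W^{1,2}_0(\Omega;\R^d)).
\end{gather*}
\item[(ii)] \textit{Continuity equation.} For all $\tau>0$ and $\phi\in C^1_c([0,\infty)\times\Om)$,
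\begin{equation}\label{weak continuity}
\left[\int_\Omega\varrho\phi\dd x\right]_{t=0}^{t=\tau}=\int_0^\tau\!\!\int_\Omega[\varrho\,\partial_t\phi+\vJ\cdot\nabla_x\phi]\dd x\dd t .
\end{equation}
\item[(iii)] \textit{Balance of momentum.} There is a Reynolds stress $\mathfrak{R}\in L^\infty(0,\infty;\mathcal{M}^+(\Om;\R^{d\times d}_{\rm sym}))$ such that, for all $\tau>0$ and all $\vphi\in C^1_c([0,\infty);C^2(\Om;\R^d))$ with $\vphi|_{\partial\Omega}=0$,
\begin{equation}\label{weak momentum}
\begin{aligned}
\left[\int_\Omega\vJ\cdot\vphi\dd x\right]_{t=0}^{t=\tau}&=\int_0^\tau\!\!\int_\Omega\left[\vJ\cdot\partial_t\vphi+\frac{\vJ\otimes\vJ}{\varrho}:\nabla_x\vphi+p(\varrho)\divv_x\vphi\right]\dd x\dd t\\
&\quad+\int_0^\tau\!\!\int_\Omega\left[\frac\hbar4\nabla_x\varrho\cdot\nabla_x\divv_x\vphi+\hbar(\nabla_x\sqrt\varrho\otimes\nabla_x\sqrt\varrho):\nabla_x\vphi\right]\dd x\dd t\\
&\quad-\int_0^\tau B(\vu,\vphi)\dd t+\int_0^\tau\!\!\int_{\Om}\nabla_x\vphi:\dd\mathfrak{R}\dd t .
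\end{aligned}
\end{equation}
\item[(iv)] \textit{Energy inequality.} For some constant $\lambda>0$,
\begin{equation}\label{energy identity}
\int_\Omega e(\varrho,\vJ)(\tau)\dd x+\frac1\lambda\int_{\Om}\dd\trace[\mathfrak{R}](\tau)=E(\tau)\quad\text{for a.e. }\tau>0,
\end{equation}
and, whenever $0\leq\tau_1\leq\tau_2$ and $0\leq\psi\in C^1_c([0,\infty))$,
\begin{equation}\label{energy inequality}
\big[E\psi\big]_{t=\tau_1-}^{t=\tau_2+}-\int_{\tau_1}^{\tau_2}E\psi'\dd t+\int_{\tau_1}^{\tau_2}\psi D(\vu)\dd t\leq0 .
\end{equation}
\end{itemize}
\end{definition}

\begin{definition}[Quantum Euler system]\label{def Euler}
A pair $[\varrho,\vJ]$ with total energy $E$ is a \textit{dissipative solution} if it satisfies Definition \ref{def NS} with $B=D=0$ and with no reference to $\vu$, and if $\varrho$ is also weakly continuous in time with values in $W^{1,\beta}(\Omega)$.
\end{definition}

\begin{remark}[Vacuum]\label{vacuum}
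In \cite{BasTan}, condition (i) is printed with $\varrho>0$. The proof given there yields only $\varrho\geq0$: its lower bound on the density (Lemma 4.7 there) depends on the Galerkin dimension and is lost in the limit. Moreover, Section 5 of that paper applies the existence theorems to a set of data containing $\varrho_0=0$, for which conservation of mass forces $\varrho\equiv0$. We therefore read the condition as $\varrho\geq0$. We do not prove that vacuum is absent when $\varrho_0>0$, and we know of no proof of this. Every other requirement of \cite{BasTan} is verified as printed.
\end{remark}

\section{Existence}\label{Existence}

Let $\gamma>1$, and let the data $[\varrho_0,\vJ_0,E_0]\in L^\gamma(\Omega)\times L^\beta(\Omega;\R^d)\times[0,\infty)$ satisfy
\begin{equation}\label{data}
\varrho_0\geq0,\qquad\sqrt{\varrho_0}\in W^{1,2}(\Omega),\qquad\int_\Omega e(\varrho_0,\vJ_0)\dd x\leq E_0 .
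\end{equation}

\begin{theorem}[Existence for the quantum Navier--Stokes system]\label{thm NS}
For all data satisfying \eqref{data} there is a dissipative solution on $(0,\infty)\times\Omega$ in the sense of Definition \ref{def NS}.
\end{theorem}

\begin{theorem}[Existence for the quantum Euler system]\label{thm Euler}
For all data satisfying \eqref{data} there is a dissipative solution on $(0,\infty)\times\Omega$ in the sense of Definition \ref{def Euler}.
\end{theorem}

In both cases we obtain $\lambda=\max\{2,d(\gamma-1)\}$, the constant of \cite{BasTan}.

\subsection{Proof of Theorems \ref{thm NS} and \ref{thm Euler}}

The two theorems are proved together; in the inviscid case $B=D=0$ throughout. A \textit{state} is a pair $U=(r,\vm)$ with $0\leq r\in W^{1,2}(\Omega)\cap L^{2\gamma}(\Omega)$ and $\vm\in L^2(\Omega;\R^d)$. It represents the density $\varrho=r^2$ and the momentum $\vJ=r\vm$. We set
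\[
\mathbb{A}(U)=\vm\otimes\vm+\hbar\,\nabla_xr\otimes\nabla_xr,\qquad\En(U)=\int_\Omega\left[\frac12\trace\mathbb{A}(U)+P(r^2)\right]\dd x .
\]
By \eqref{data}, $U_0=(\sqrt{\varrho_0},\,\mathbf{1}_{\{\varrho_0>0\}}\vJ_0/\sqrt{\varrho_0})$ is a state with $\En(U_0)\leq E_0$.

The test functions $z=(\phi,\vphi)$ form the separable Banach space
\[
Z=C^1(\Om)\times\{\vphi\in C^2(\Om;\R^d):\ \vphi|_{\partial\Omega}=0\}.
\]
The \textit{moment} and the \textit{inviscid flux} of $U$ against $z$ are
\begin{align*}
\langle U,z\rangle&=\int_\Omega[r^2\phi+r\vm\cdot\vphi]\dd x,\\
F(U,z)&=\int_\Omega\left[r\vm\cdot\nabla_x\phi+\mathbb{A}(U):\nabla_x\vphi+p(r^2)\divv_x\vphi+\frac\hbar2\,r\nabla_xr\cdot\nabla_x\divv_x\vphi\right]\dd x .
\end{align*}
Both are linear in $z$. Since $r^2\leq1+r^{2\gamma}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{flux bound}
|F(U,z)|\leq C(1+\En(U))\|z\|_Z .
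\end{equation}
We fix a dense sequence $z_i=(\phi_i,\vphi_i)$ in $Z$.

\subsubsection{On the minimization problem}

Fix $n\geq1$. For a state $U$ and $y\in\R^n$, let
\[
\Pi U=\big(\langle U,z_1\rangle,\dots,\langle U,z_n\rangle\big),\qquad\mathcal{G}(y,U)=\En(U)+\frac n2\,|y-\Pi U|^2 .
\]

\begin{lemma}\label{minimization}
For every $y\in\R^n$, the functional $\mathcal{G}(y,\cdot)$ attains its minimum over all states. Given a minimizer $U=(r,\vm)$, put
\[
c=n(y-\Pi U)\in\R^n,\qquad z=(\phi,\vu)=\sum_{i=1}^nc_iz_i\in Z .
\]
Then
\begin{equation}\label{optimality}
\vm=r\vu\qquad\text{and}\qquad F(U,z)=0 .
\end{equation}
\end{lemma}

\begin{proof}
A minimizing sequence has bounded energy. Along a subsequence, its first components converge weakly in $W^{1,2}\cap L^{2\gamma}$ and, by Rellich's theorem, strongly in $L^2$, while its second components converge weakly in $L^2$. Under this convergence $\Pi$ is continuous and $\En$ is lower semicontinuous. Thus a minimizer $U$ exists.

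Let $U_s$ be a curve of states passing through $U$ at $s=0$, along which $\En$ and $\Pi$ are differentiable. By minimality and the definition of $c$,
\begin{equation}\label{stationarity}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\En(U_s)=c\cdot\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\Pi U_s=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\langle U_s,z\rangle .
\end{equation}
The curves $(r,\vm+s\mathbf{w})$, with $\mathbf{w}\in L^2(\Omega;\R^d)$ arbitrary, give $\vm=r\vu$.

Next we move the state along $\vu$. Extended by zero, $\vu$ is Lipschitz on $\R^d$. For small $|s|$, the map $X_s(x)=x+s\vu(x)$ is therefore a bi-Lipschitz bijection of $\R^d$ that fixes every point outside $\Omega$. It restricts to a $C^2$ diffeomorphism of $\Omega$, whose Jacobian $j_s=\det\nabla_xX_s\in C^1(\Om)$ is uniformly close to $1$. Define the state $U_s=(r_s,\vm_s)$ by
\[
r_s\circ X_s=\frac{r}{\sqrt{j_s}},\qquad\vm_s\circ X_s=\frac{\vm}{\sqrt{j_s}} .
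\]
Changing variables, we find for each $i$
\begin{align*}
\langle U_s,z_i\rangle&=\int_\Omega\big[r^2\,\phi_i\circ X_s+r\vm\cdot(\vphi_i\circ X_s)\big]\dd x,\\
\En(U_s)&=\int_\Omega\left[\frac12|\vm|^2+P(r^2)\,j_s^{1-\gamma}+\frac\hbar2\left|(\nabla_xX_s)^{-\top}\Big(\nabla_xr-\frac r2\nabla_x\log j_s\Big)\right|^2\right]\dd x .
\end{align*}
The parameter $s$ enters only through bounded coefficients with bounded $s$-derivatives, so we may differentiate under the integral sign. At $s=0$, the derivatives of $(\nabla_xX_s)^{-\top}$, $j_s$ and $\nabla_x\log j_s$ are $-\nabla_x^\top\vu$, $\divv_x\vu$ and $\nabla_x\divv_x\vu$. Using $r\vu=\vm$ and $(\gamma-1)P=p$, we get
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\langle U_s,z\rangle&=\int_\Omega\big[r\vm\cdot\nabla_x\phi+(\vm\otimes\vm):\nabla_x\vu\big]\dd x,\\
-\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\En(U_s)&=\int_\Omega\left[p(r^2)\divv_x\vu+\hbar(\nabla_xr\otimes\nabla_xr):\nabla_x\vu+\frac\hbar2\,r\nabla_xr\cdot\nabla_x\divv_x\vu\right]\dd x .
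\end{align*}
The right-hand sides add up to $F(U,z)$, and the left-hand sides add up to zero by \eqref{stationarity}.
\end{proof}

\subsubsection{On the approximate solutions}

\begin{lemma}\label{approximation}
For every $n\geq1$ there are states $U_n(t)=(r_n(t),\vm_n(t))$ and fields $\vu_n(t)\in C^2(\Om;\R^d)$ vanishing on $\partial\Omega$, piecewise constant in $t\in[0,\infty)$, such that $\vm_n=r_n\vu_n$ and, for all $\tau\geq0$ and $i\leq n$,
\begin{gather}
\En(U_n(\tau))+\int_0^\tau D(\vu_n)\dd t\leq E_0+\frac2n, \label{approximate energy}\\
\left|\langle U_n(\tau),z_i\rangle-\langle U_0,z_i\rangle-\int_0^\tau\big[F(U_n,z_i)-B(\vu_n,\vphi_i)\big]\dd t\right|\leq\sqrt{\frac{2(E_0+1)}{n}}+\frac1n . \label{approximate equations}
\end{gather}
\end{lemma}

\begin{proof}
Let $G(y)=\min_U\mathcal{G}(y,U)$. Given $y$, take any minimizer $U$, let $c$ and $z=(\phi,\vu)$ be as in Lemma \ref{minimization}, and define $f\in\R^n$ by
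\[
f_i=F(U,z_i)-B(\vu,\vphi_i).
\]
By linearity and \eqref{optimality}, $c\cdot f=F(U,z)-B(\vu,\vu)=-D(\vu)$. Using $U$ as a competitor at the point $y+hf$ and expanding the square, we obtain for $h>0$
\begin{equation}\label{one step}
G(y+hf)\leq\mathcal{G}(y+hf,U)=G(y)-hD(\vu)+\frac n2h^2|f|^2 .
\end{equation}
If $G(y)\leq E_0+1$, then $\En(U)\leq E_0+1$ and $|c|^2\leq2n(E_0+1)$. By \eqref{flux bound}, there is thus a constant $C_n\geq1$, independent of $y$ and of the minimizer, such that
\begin{equation}\label{Cn}
|f|+D(\vu)\leq C_n\qquad\text{whenever }G(y)\leq E_0+1 .
\end{equation}

Now define
\[
y^0=\Pi U_0,\qquad y^{k+1}=y^k+h_kf^k,\qquad h_k=\frac{1}{nC_n(k+1)},
\]
where $U^k$, $\vu^k$, $f^k$ are the objects attached to $y^k$. We have $G(y^0)\leq\En(U_0)\leq E_0$. Induction on $k$, based on \eqref{one step} and \eqref{Cn}, gives
\begin{equation}\label{induction}
G(y^k)+\sum_{l<k}h_lD(\vu^l)\leq E_0+\frac1{2n}\sum_{l<k}\frac1{(l+1)^2}\leq E_0+\frac1n .
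\end{equation}
The times $t_k=\sum_{l<k}h_l$ tend to infinity. On $[t_k,t_{k+1})$ we put $U_n=U^k$ and $\vu_n=\vu^k$.

Let $\tau\in[t_k,t_{k+1})$. Since $h_kD(\vu^k)\leq1/n$, estimate \eqref{induction} implies \eqref{approximate energy}. The expression inside the absolute value in \eqref{approximate equations} is the $i$-th component of
\[
\Pi U^k-y^k-(\tau-t_k)f^k .
\]
Here $\frac n2|\Pi U^k-y^k|^2\leq G(y^k)\leq E_0+1$ and $h_k|f^k|\leq1/n$, which proves \eqref{approximate equations}.
\end{proof}

\subsubsection{Limit $n\to\infty$}

\textbf{Step 1: convergence.} Put $\varrho_n=r_n^2$ and $\vJ_n=r_n\vm_n$. The following bounds are uniform in $n$ and $t$. By \eqref{approximate energy}, $r_n$ is bounded in $W^{1,2}\cap L^{2\gamma}$ and $\vm_n$ in $L^2$. As $\nabla_x\varrho_n=2r_n\nabla_xr_n$, the density $\varrho_n$ is bounded in $L^\gamma\cap W^{1,\beta}$, and hence in $L^{\gamma^*}$, where $\gamma^*=d\beta/(d-\beta)$. H\"older's inequality then bounds $\vJ_n$ in $L^q$, because
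\[
\frac1q=\frac12+\frac1{2\max\{\gamma,\gamma^*\}} .
\]
We pass to a subsequence along which $\vJ_n$ and $\nabla_x\varrho_n$ converge weakly-$*$ in $L^\infty(0,\infty;L^q)$ and $L^\infty(0,\infty;L^\beta)$, respectively, and
\begin{align*}
\vm_n\overset{*}{\rightharpoonup}\overline{\vm}\quad&\text{in }L^\infty(0,\infty;L^2(\Omega;\R^d)),\\
\mathbb{A}(U_n)\overset{*}{\rightharpoonup}\overline{\mathbb{A}}\quad&\text{in }L^\infty(0,\infty;\mathcal{M}(\Om;\R^{d\times d}_{\rm sym})),\\
P(\varrho_n)\overset{*}{\rightharpoonup}\overline{P}\quad&\text{in }L^\infty(0,\infty;\mathcal{M}(\Om)).
\end{align*}
In the viscous case, \eqref{coercivity} allows us to assume also that $\vu_n\rightharpoonup\vu$ in $L^2(0,\infty;W^{1,2}_0(\Omega;\R^d))$.

The integral in \eqref{approximate equations} is linear in these convergent quantities. It therefore converges for every $\tau$, and its limit is continuous in $\tau$ and vanishes at $\tau=0$. Hence $\langle U_n(\tau),z_i\rangle$ converges for all $i$ and $\tau$ to a continuous function of $\tau$. The $z_i$ are dense in the dual of $L^\gamma\times L^q$, so the uniform bounds give
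\begin{equation}\label{every time}
[\varrho_n(\tau),\vJ_n(\tau)]\rightharpoonup[\varrho(\tau),\vJ(\tau)]\quad\text{in }L^\gamma(\Omega)\times L^q(\Omega;\R^d)\quad\text{for every }\tau\geq0,
\end{equation}
where $[\varrho,\vJ]$ is weakly continuous, $\varrho\geq0$, and $[\varrho(0),\vJ(0)]=[\varrho_0,\vJ_0]$. Being bounded in $W^{1,\beta}$, the density is weakly continuous in that space as well. By bounded convergence in time, the weak-$*$ limits of $\vJ_n$ and $\nabla_x\varrho_n$ are $\vJ$ and $\nabla_x\varrho$.

For fixed $\tau$, the sequence $r_n(\tau)$ is precompact in $L^2$, and by \eqref{every time} its only limit point is $r(\tau)=\sqrt{\varrho(\tau)}$. Consequently $r_n\to r$ strongly and $\nabla_xr_n\rightharpoonup\nabla_xr$ weakly in $L^2((0,T)\times\Omega)$ for every $T$. We may thus pass to the limit in the products $\vJ_n=r_n\vm_n$ and, in the viscous case, $\vm_n=r_n\vu_n$. This gives
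\[
\vJ=r\overline{\vm},\qquad\text{and in the viscous case}\quad\overline{\vm}=r\vu,\quad\vJ=\varrho\vu .
\]
Set $\vm=\mathbf{1}_{\{r>0\}}\overline{\vm}$ and $U=(r,\vm)$. Then $\vJ=r\vm$, $\vm\otimes\vm=\vJ\otimes\vJ/\varrho$ and $\En(U)=\int_\Omega e(\varrho,\vJ)\dd x$.

\medskip

\textbf{Step 2: the equations.} Consider the defects
\[
\mathfrak{A}=\overline{\mathbb{A}}-\mathbb{A}(U),\qquad\mathfrak{P}=\overline{P}-P(\varrho),\qquad\mathfrak{R}_0=\mathfrak{A}+(\gamma-1)\mathfrak{P}\,\mathbb{I}.
\]
For $\bm\xi\in\R^d$ and $0\leq\chi\in C_c([0,\infty)\times\Om)$, weak lower semicontinuity of convex integrals yields
\begin{align*}
\iint\chi\big(|\overline{\vm}\cdot\bm\xi|^2+\hbar|\nabla_xr\cdot\bm\xi|^2\big)\dd x\dd t&\leq\lim_{n\to\infty}\iint\chi\,\mathbb{A}(U_n):(\bm\xi\otimes\bm\xi)\dd x\dd t,\\
\iint\chi P(\varrho)\dd x\dd t&\leq\lim_{n\to\infty}\iint\chi P(\varrho_n)\dd x\dd t .
\end{align*}
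Since $|\vm\cdot\bm\xi|\leq|\overline{\vm}\cdot\bm\xi|$, the measure $\mathfrak{A}$ is positive semidefinite, and $\mathfrak{P}\geq0$. With $\lambda=\max\{2,d(\gamma-1)\}$ we conclude that
\begin{equation}\label{trace}
\mathfrak{R}_0\in L^\infty(0,\infty;\mathcal{M}^+(\Om;\R^{d\times d}_{\rm sym})),\qquad\frac1\lambda\trace\mathfrak{R}_0\leq\frac12\trace\mathfrak{A}+\mathfrak{P}.
\end{equation}
The limit of \eqref{approximate equations} reads
\[
\left[\int_\Omega(\varrho\phi+\vJ\cdot\vphi)\dd x\right]_{t=0}^{t=\tau}=\int_0^\tau\left[F(U,z)-B(\vu,\vphi)+\int_{\Om}\nabla_x\vphi:\dd\mathfrak{R}_0\right]\dd t
\]
for $z=(\phi,\vphi)=z_i$, and by density for all $z\in Z$. The product rule for absolutely continuous functions now gives \eqref{weak continuity} and \eqref{weak momentum}, with stress $\mathfrak{R}_0$, for test functions that are polynomials in $t$ with coefficients in $Z$. The general case follows by approximating a test function on $[0,\tau]$ by its Bernstein polynomials in $t$.

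\medskip

\textbf{Step 3: the energy.} Define
\[
E(\tau)=E_0-\int_0^\tau D(\vu)\dd t,\qquad E(0-)=E_0 .
\]
This function is absolutely continuous and satisfies \eqref{energy inequality} with equality. By \eqref{approximate energy} and the weak lower semicontinuity of the dissipation, $\limsup_n\En(U_n(\tau))\leq E(\tau)$ for every $\tau$. We integrate against non-negative functions in $C_c([0,\infty))$ and use Fatou's lemma to get
\[
\En(U(\tau))+\int_{\Om}\dd\Big(\frac12\trace\mathfrak{A}+\mathfrak{P}\Big)(\tau)=\int_{\Om}\dd\Big(\frac12\trace\overline{\mathbb{A}}+\overline{P}\Big)(\tau)\leq E(\tau)\quad\text{for a.e. }\tau .
\]
In view of \eqref{trace}, the function
\[
\kappa(\tau)=E(\tau)-\En(U(\tau))-\frac1\lambda\int_{\Om}\dd\trace[\mathfrak{R}_0](\tau)
\]
takes values in $[0,E_0]$ almost everywhere. The stress
\[
\mathfrak{R}=\mathfrak{R}_0+\frac{\lambda\kappa}{d\,|\Omega|}\,\mathbb{I}\dd x
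\]
belongs to the class required in (iii) and satisfies \eqref{energy identity}. It may replace $\mathfrak{R}_0$ in \eqref{weak momentum}, because $\int_\Omega\divv_x\vphi\dd x=0$. Conditions (i)--(iv) hold, and both theorems are proved. \qed

\begin{remark}[Tangential test functions]
For the Euler system the same proof gives \eqref{weak momentum} for the larger class of test functions with $\vphi\cdot\vn|_{\partial\Omega}=0$. Put this condition in the definition of $Z$. In Lemma \ref{minimization}, let $X_s$ be the flow of an extension of $\vu$ to $C^2_c(\R^d;\R^d)$. This flow preserves $\Omega$, and $s\mapsto X_s$ is differentiable in $C^2(\Om;\R^d)$ with derivative $\vu$ at $s=0$. The computations are unchanged.
\end{remark}

\appendix

\section{Appendix}

\subsection{Function spaces}\label{Function spaces}

\begin{itemize}
\item $C^k(\Om)$ consists of the functions in $C^k(\Omega)$ whose derivatives up to order $k$ extend continuously to $\Om$. It is isomorphic to a closed subspace of a finite power of $C(\Om)$, and so it is separable.
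\item $C_{\rm weak,loc}([0,\infty);X)$ consists of the maps from $[0,\infty)$ to the Banach space $X$ that are continuous for the weak topology.
\item $\mathcal{M}(\Om)$ is the dual of $C(\Om)$. A symmetric matrix $\mathfrak{R}$ of such measures is in $\mathcal{M}^+(\Om;\R^{d\times d}_{\rm sym})$ if $\mathfrak{R}:(\bm\xi\otimes\bm\xi)\geq0$ for all $\bm\xi\in\R^d$.
\item $L^\infty(0,\infty;\mathcal{M}(\Om))$ consists of the weakly-$*$ measurable, essentially bounded maps. It is the dual of the separable space $L^1(0,\infty;C(\Om))$, so its bounded sequences have weakly-$*$ convergent subsequences.
\item $\mathfrak{D}([0,\infty))$ consists of the left-continuous real functions with right-hand limits.
\end{itemize}

\end{document}
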